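\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{^{\mathsf T}}
\title{A shorter proof of the parity bound for signed sums of\\ Euclidean unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhao and Li proved that $n$ unit vectors in $\R^d$ have a signed sum of length at most $\sqrt{d-1}$ whenever $n-d$ is odd, confirming a conjecture of Hollom, Portier and Souza. We give a shorter, self-contained proof. We keep their reduction to a central section of a cube and their plan for sections of dimension at least five. Their spectral analysis of the three-dimensional section is replaced by an orthogonal projection and a short fourth-moment computation for six vectors in $\R^3$.
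\end{abstract}

\section{Introduction}
For a matrix $V=[v_1,\ldots,v_n]$ with columns in $\R^d$, let
\[
 D(V)=\min_{\varepsilon\in\{\pm1\}^n}\norm{V\varepsilon}^2 .
\]
This number determines which balls about the origin a random signed sum can reach, which is the first question in the reverse Littlewood--Offord problem. Beck \cite{beck} showed that $D(V)\le d$ for unit vectors. No better bound holds when $n-d$ is even and nonnegative.

When $n-d$ is odd, Swanepoel \cite{swanepoel} proved $D(V)\le1$ in the plane (see also \cite{bgg}). Hollom, Portier and Souza \cite{hps} conjectured the bound $d-1$ in general, and Hollom and Sorkin \cite{hs} obtained $d-2^{-200}d^{-112}$ for $d\ge3$. Zhao and Li settled the conjecture in \cite{zl}, and its analogue for $\ell_1^d$ in \cite{zl1}. We give a simpler proof of their Euclidean theorem.

\begin{theorem}[Zhao and Li]\label{th:main}
Let $d\ge1$ and $n\ge0$ have opposite parity. If $v_1,\ldots,v_n\in\R^d$ are unit vectors, then $D(V)\le d-1$.
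\end{theorem}

Equality holds for $e_1,\ldots,e_{d-1}$ together with an even number of copies of $e_d$. It also holds for the six vectors $(e_i-e_j)/\sqrt2$, $1\le i<j\le4$. These span a three-dimensional space, and each of the four coordinates of a signed sum is an odd multiple of $1/\sqrt2$. So even the case of six vectors in $\R^3$, no two of them parallel, calls for an exact argument.

The framework below comes from \cite{zl}. This includes the rounding rules, the removal of short even sums, the face analysis of Section~\ref{sec:faces}, and the sign matrix and parity class of Section~\ref{sec:sign}. We prove all of it here, with a more direct proof of Lemma~\ref{lem:chord} and with no need to write the sign matrix down.

The main change is in the three-dimensional case. Zhao and Li decompose a Gram matrix with $d+4$ rows into three kinds of block matrices and estimate their four lowest eigenvalues, using the sharp Khintchine inequality and Ky Fan's principle. Section~\ref{sec:six} replaces this by two short applications of the moment identity that is already needed for rounding. Apart from basic facts on polytopes \cite{ziegler}, we use no outside results, and $d\le2$ needs no separate treatment.

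\subsection{Proof strategy}
Suppose that $D(V)>d-1$. We remove short signed sums with an even number of terms for as long as their squared lengths add up to at most one. The dependences among the remaining vectors cut the cube in a simple polytope $K$ of odd dimension $r$. Each vertex of $K$ gives a signed sum of $r$ vectors that is shorter than one, so $r\ne1$. For $r\ge5$ we find a three-dimensional face meeting two opposite sides of the cube, and show that no such face can exist.

For $r=3$ the polytope is a dodecahedron, and only six vectors occur in its vertex sums. We add the removed sums to one of these six and project along the other $d-3$ vectors. The projection may shorten the six vectors, but the final argument needs only upper bounds on their lengths and on the vertex sums. From these bounds it produces a signed sum of squared length at most $2$ in $\R^3$. On the other hand, the projection keeps the relevant signed sums above that value.

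\subsection{Rounding and the reduced section}
Let $W=[w_1,\ldots,w_m]$, and let $\varepsilon$ be a random sign vector in which any four or fewer coordinates are independent and uniform. For $y\in\R^m$, the mean of $\varepsilon_i\varepsilon_j\ip y\varepsilon^2$ is $\norm y^2$ if $i=j$ and $2y_iy_j$ otherwise. Hence
\begin{equation}\label{eq:moment}
 \E\big[\norm{W\varepsilon}^2\ip y\varepsilon^2\big]
 =\norm y^2\sum_i\norm{w_i}^2-2\sum_i y_i^2\norm{w_i}^2+2\norm{Wy}^2 .
\end{equation}
If $D(W)>d-1$ and $y\ne0$, the left side exceeds $(d-1)\norm y^2$, so
\begin{equation}\label{eq:test}
 2\sum_i y_i^2\norm{w_i}^2<2\norm{Wy}^2+\Big(\sum_i\norm{w_i}^2-d+1\Big)\norm y^2 .
\end{equation}

Put $K(W)=\{x\in[-1,1]^m:Wx=0\}$. A coordinate of $x$ is \emph{saturated} if it is $\pm1$, and \emph{free} otherwise. A \emph{word} is a signed sum of some of the columns, and it is \emph{even} if it has an even number of terms. For a vertex $x$ with free set $F$, the \emph{vertex word} is $z=\sum_{i\notin F}x_iw_i$.

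\begin{lemma}[Rounding at a vertex]\label{lem:round}
Suppose that $\norm{w_i}\le1$ for all $i$ and $D(W)>d-1$. At every vertex $x$ of $K(W)$, the free columns form a basis of $\R^d$, and
\begin{enumerate}
\item[(a)] $\norm{x_F}<1$, and $\norm{x_I}_1<1$ for every $I\subseteq F$ with $|I|\le5$;
\item[(b)] $\norm z^2+\sum_{i\in F}(1-\norm{w_i}^2)<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The free columns at a vertex are independent, so $|F|\le d$. Choose independent signs $\varepsilon_i$ with means $x_i$. Then
\[
 d-1<\E\norm{W(\varepsilon-x)}^2\le|F|-\norm{x_F}^2 ,
\]
which forces $|F|=d$ and $\norm{x_F}<1$.

Next suppose that $|I|\le5$ and $\norm{x_I}_1\ge1$. After negating columns we may take $x_I\ge0$. The numbers $s_i=1-x_i$, $i\in I$, have sum at most $|I|-1\le4$. Change the rule on $I$ as follows: with probability $s_i/4$ only the $i$th sign is negative, and with the remaining probability all are positive. The error $h=(\varepsilon-x)_I$ then satisfies $\E hh\T=\operatorname{diag}(s_i)$. The other errors are independent and centred, so $\E\norm{W(\varepsilon-x)}^2\le\sum_Is_i+|F\setminus I|\le d-1$, a contradiction.

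For (b), put $u=\norm{x_F}^2$ and $e=\sum_F(1-\norm{w_i}^2)$. Apply \eqref{eq:test} to the matrix $[z,W_F]$ and its kernel vector $(1,x_F)$. Since $\sum_Fx_i^2\norm{w_i}^2\ge u-ue$, we get
\[
 2(\norm z^2+u-ue)<(\norm z^2+1-e)(1+u).
\]
This rearranges to $(1-u)(\norm z^2+e-1)<0$.
\end{proof}

In this situation the saturated coordinates at a vertex form a coordinate system on $\ker W$. Thus $K(W)$ is a simple polytope of dimension $m-d$, and releasing any one saturated coordinate traces an edge.

From now on $V$ is a counterexample to Theorem~\ref{th:main}. By Lemma~\ref{lem:round}, the odd number $n-d$ is positive. We remove words from $V$ one at a time. If $d+r_i$ vectors remain before step $i$, let $E_i$ be a shortest even word on them with at least $2$ and at most $r_i-1$ terms. Remove its terms if $\norm{E_1}^2+\cdots+\norm{E_i}^2\le1$. If this fails, or if there is no candidate, stop.

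Call the removed words $E_1,\ldots,E_j$ \emph{blocks}. The remaining vectors form a matrix $A$ with $d+r$ columns, where $r$ is odd and positive. Set
\[
 t=E_1+\cdots+E_j,\qquad R=\Big(1-\sum_b\norm{E_b}^2\Big)^{1/2}.
\]
By the stopping rule,
\begin{equation}\label{eq:long}
 \text{every nonempty even word on fewer than $r$ columns of $A$ is longer than $R$.}
\end{equation}

\begin{prop}[The reduced section]\label{prop:section}
Each vertex of $K=K(A)$ has exactly $d$ free coordinates, so $K$ is a simple centrally symmetric $r$-polytope. If $x$ is a vertex with free set $F$ and word $z$, then
\begin{enumerate}
\item[(i)] $\norm z<R$ and $\norm{z\pm t}<1$;
\item[(ii)] $\norm{x_I}_1<1$ for every $I\subseteq F$ with $|I|\le5$;
\item[(iii)] $t=A_F\beta$ for some $\beta$ with $\norm\beta<1$;
\item[(iv)] the only vertices with free set $F$ are $\pm x$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma~\ref{lem:round} applies to $[A,E_1,\ldots,E_j]$, whose signed sums are signed sums of $V$. Let $\widehat K$ be its section. Say that a block is \emph{pinned} if it is saturated at all vertices of $\widehat K$. An edge that releases a pinned block must end with that block at its opposite bound. So pinned blocks can be reversed freely, without changing the free set or the other saturated signs.

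We show by induction that every block is pinned. Suppose that $E_1,\ldots,E_{i-1}$ are pinned and $E_i$ is free at some vertex. No other block is free there, because $\norm{E_i}^2+\norm{E_b}^2\le1$ would contradict Lemma~\ref{lem:round}(b). The vertex word is therefore $C+\sum_{b<i}\pm E_b$, where $C$ uses all the vectors available at step $i$ except the terms of $E_i$ and $d-1$ others. If $E_i$ has $k$ terms, then $C$ has $r_i+1-k$ terms, an even number between $2$ and $r_i-1$. Hence $\norm C\ge\norm{E_i}$. Choosing the signs of the earlier blocks one at a time, we can make the vertex word at least as long as $C$. But Lemma~\ref{lem:round}(b) says that it is shorter than $E_i$.

Now let $x$ be a vertex of $K$. Fixing its saturated coordinates defines a face of $\widehat K$ that contains $(x,0)$. A vertex of this face has $d$ free coordinates, all in $F$. As $A_F$ has independent columns, $|F|=d$. By reversing blocks we obtain, for every $\theta\in\{\pm1\}^j$, a vertex $x^\theta$ of $\widehat K$ with free set $F$ and word $z+\sum_b\theta_bE_b$. All these words are shorter than one, and averaging their squared lengths gives (i). Let $x^\pm$ correspond to $\theta=\pm(1,\ldots,1)$. Then $x_F=(x_F^++x_F^-)/2$ and $t=A_F(x_F^--x_F^+)/2$, so (ii) and (iii) follow from Lemma~\ref{lem:round}(a).

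Finally, let $x'$ be a vertex with free set $F$ and word $z'$. Since $r$ is odd, we may negate $x'$ so that its saturated signs differ from those of $x$ in an even number of places. Then $(z-z')/2$ is an even word with fewer than $r$ terms, and it is shorter than $R$. By \eqref{eq:long} it has no terms, so $x'=x$.
\end{proof}

\section{Parallel chords and faces of small dimension}\label{sec:faces}
Assume $r\ge3$. A \emph{wall} is a hyperplane $x_i=\pm1$, and $i$ is its \emph{axis}. The \emph{support} of a face $P$ of $K$ consists of the axes saturated throughout $P$. The \emph{walls of $P$} are those that meet $P$ without containing it. Each of them cuts out a facet of $P$.

The \emph{dual} of $P$ is the triangulated sphere whose simplices are the sets of walls of $P$ that meet within $P$. Its maximal simplices correspond to the vertices of $P$, and the link of a wall is the dual of the facet on that wall. Two walls are \emph{neighbours} if they span an edge of the dual.

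Suppose that $P$ has vertices $p_1,\ldots,p_k$ and that $i_1,\ldots,i_k$ are distinct axes, with $k\le6$. If $p_a$ saturates $i_b$ exactly when $a=b$, then
\begin{equation}\label{eq:private}
 k\le\dim P+1 .
\end{equation}
Indeed, Proposition~\ref{prop:section}(ii) makes the matrix $((p_a)_{i_b})$ strictly diagonally dominant, so the $p_a$ are linearly independent.

\begin{lemma}[Parallel chords]\label{lem:chord}
If two faces of dimension one or two are parallel to the same nonzero vector $w$, then some wall of the first has the same axis as some wall of the second.
\end{lemma}
\begin{proof}
Let $P$ be either face. It contains a segment parallel to $w$ from a vertex $p$ to a point $p'$ on a wall $\beta$ of $P$ that misses $p$. To see this, use an edge parallel to $w$ if one exists, and otherwise the chord through a vertex that is not extreme in the transverse direction. Let $\alpha$ range over the walls of $P$ through $p$, and let $I_P$ be the set of axes of these walls and of $\beta$. Thus $|I_P|\le3$. We claim that
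\begin{equation}\label{eq:dominate}
 \norm{w_J}_1<\norm{w_{I_P}}_1
\end{equation}
for every set $J$ of at most three axes, none of which carries a wall of $P$. If the lemma failed, we could apply this to both faces and obtain two opposite inequalities.

Since $w$ vanishes on the support of $P$, we may assume that the axes in $J$ are free at all vertices of $P$. Then $\norm{x_J}_1<1$ throughout $P$. If $\beta$ is opposite to some $\alpha$, that coordinate changes by $2$ along the segment, and \eqref{eq:dominate} follows.

Otherwise the walls $\alpha$ and $\beta$ have distinct axes. For a wall $\gamma$ given by $x_i=\pm1$, write $\sigma_\gamma(x)=1\mp x_i$. By Proposition~\ref{prop:section}(ii), a vertex $x$ of $P$ that misses a wall $\gamma$ of $P$ satisfies $\norm{x_J}_1<\sigma_\gamma(x)$. In particular $\norm{p_J}_1<\sigma_\beta(p)$. Every vertex of $P$ on $\beta$ misses some $\alpha$, so convexity gives $\norm{p'_J}_1<\sum_\alpha\sigma_\alpha(p')$. Adding these bounds,
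\[
 \norm{(p'-p)_J}_1<\sigma_\beta(p)+\sum_\alpha\sigma_\alpha(p')=\norm{(p'-p)_{I_P}}_1 .\qedhere
\]
\end{proof}

\begin{lemma}[Walls of small faces]\label{lem:walls}\leavevmode
\begin{enumerate}
\item[(a)] Two faces of dimension at most two with the same support are equal or opposite.
\item[(b)] The walls of a proper face of dimension at most three have distinct axes.
\item[(c)] A two-face has at most five walls.
\item[(d)] Any two walls of a proper three-face have a common neighbour.
\end{enumerate}
\end{lemma}
\begin{proof}
For vertices, (a) is Proposition~\ref{prop:section}(iv). In dimensions one and two, faces with the same support are parallel. By Lemma~\ref{lem:chord} they have facets with the same support, and (a) follows by induction.

Opposite walls of a proper face would cut out two facets with the same support whose signs agree in one place and differ in another. This contradicts (a) and proves (b).

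For (c), number the edges of a polygon with at least six sides cyclically. Each of the edges $1,2,4,5$ has an endpoint on none of the other three, contrary to \eqref{eq:private}.

For (d), any two facets of a three-face are parallel to a common vector. By Lemma~\ref{lem:chord} and (b), they share a wall.
\end{proof}

For the rest of this section let $r\ge5$. Following \cite{zl}, call a maximal simplex of a dual \emph{invisible} from the wall $v$ if it contains no neighbour of $v$.

\begin{lemma}[Invisible triangles]\label{lem:triangle}
Let $\Delta$ be the dual of a three-face. If a triangle $T$ of $\Delta$ is invisible from $v$, then $v$ has three neighbours, and the only other walls are $v$ and the three members of $T$.
\end{lemma}
\begin{proof}
Let $\Delta$ have $m$ walls. Take any two distinct walls $u,w$ that are not neighbours, and a common neighbour $b$. The link of $b$ is a cycle of length at most five, so some wall $b'$ lies between $u$ and $w$ on it. Thus $w$ belongs to a triangle $bb'w$ whose other members are neighbours of $u$. If there were four such walls $w$ for one $u$, their triangles and a triangle through $u$ would violate \eqref{eq:private}. So every wall has at least $m-4$ neighbours. As $\Delta$ has $3m-6$ edges, $m(m-4)\le6m-12$, and hence $m\le8$.

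Next we show that any two disjoint edges of $\Delta$ are joined by a third edge. Suppose that two are not. Orient the axes so that all $m$ walls have the form $x_i=1$. Put $c_i=1$ on the four walls of the two edges and $c_i=-1$ on the other $m-4$. At a vertex of the three-face, the saturated terms of $\sum_ic_ix_i$ add up to an odd integer. The $m-3\le5$ free terms add up to less than one in absolute value. So the sum is positive exactly when the corresponding triangle contains one of the two edges. Triangles of the two kinds cannot be adjacent. This is impossible, since the vertices of a polytope at which a linear functional is positive induce a connected subgraph.

By the first paragraph, $\Delta$ consists of $v$, its $k$ neighbours and $T$. By the second, each neighbour of $v$ is adjacent to at least two members of $T$. Hence $\Delta$ has $k$ edges at $v$, another $k$ in the link of $v$, three in $T$, and at least $2k$ between that link and $T$. So $4k+3\le3(k+4)-6$, which gives $k=3$.
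\end{proof}

\begin{prop}[Sections of dimension at least five]\label{prop:high}
We cannot have $r\ge5$.
\end{prop}
\begin{proof}
We first show that the dual of a face of dimension at least four has no invisible simplex. Suppose it has one, invisible from $v$. Let $\mathcal T$ be the set of ridges shared by an invisible and a visible maximal simplex. It is nonempty, because the graph of the face is connected. If $T\in\mathcal T$ lies in the visible simplex $T\cup\{b\}$, then $b$ is a neighbour of $v$, and $T$ is invisible from $v$ in the link of $b$. By induction, it is therefore enough to treat faces of dimension four.

In that case $\mathcal T$ is the boundary modulo two of a set of tetrahedra. So each edge of a triangle in $\mathcal T$ lies in a second such triangle. It follows that $|\mathcal T|\ge4$, with equality only for the boundary of a tetrahedron. By Lemma~\ref{lem:triangle} in the link of $b$, the wall $b$ determines $T$ and has degree three in the link of $v$. In the link of $v$, the numbers $6-\deg$ are positive and add up to $12$. Four walls of degree three exhaust this sum. Consequently $v$ has exactly four neighbours $b_1,\ldots,b_4$, and $\mathcal T$ is the boundary of a tetrahedron $a_1a_2a_3a_4$. Number them so that
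\begin{equation}\label{eq:oneb}
 \{b_i\}\cup\{a_l:l\ne i\}\qquad(1\le i\le4)
\end{equation}
are simplices. By Lemma~\ref{lem:triangle}, the neighbours of $b_i$ are exactly $v$ and the walls $a_l,b_l$ with $l\ne i$.

The triangle $\{b_l:l\ne i\}$ lies in one tetrahedron with $v$ and in one other. The fourth wall of the latter is a neighbour of all three, so it is $a_i$ or $b_i$. If it were $b_i$, the five tetrahedra on $v,b_1,\ldots,b_4$ would already form the whole sphere. Hence
\begin{equation}\label{eq:onea}
 \{a_i\}\cup\{b_l:l\ne i\}\qquad(1\le i\le4)
\end{equation}
are simplices too.

Pick one of the eight vertices \eqref{eq:oneb} and \eqref{eq:onea} at random. The four choices between $a_i$ and $b_i$ are uniform and pairwise independent. If $\alpha_i,\beta_i$ are the signed columns belonging to these walls, the vertex word satisfies
\[
 \E\norm z^2\ge\frac14\sum_{i=1}^4\norm{\alpha_i-\beta_i}^2>R^2 ,
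\]
because each $\alpha_i-\beta_i$ is either a word as in \eqref{eq:long} or twice a unit vector. This contradicts Proposition~\ref{prop:section}(i) and proves the claim.

By symmetry, $K$ has two opposite walls $v,v'$. Suppose that both are walls of a face of dimension at least four. A maximal simplex through $v'$ contains a neighbour $b$ of $v$, and $b\ne v'$. Then $v$ and $v'$ are both walls of the facet on $b$. Repeating this step leads to a three-face with opposite walls, contrary to Lemma~\ref{lem:walls}(b).
\end{proof}

\section{The sign matrix in dimension three}\label{sec:sign}
Now let $r=3$. Call an axis \emph{active} if some vertex of $K$ saturates it. Let $\mathcal A$ be the following set of vectors indexed by the active axes. It contains the coordinate vectors and, for one vertex from each opposite pair, the vector of its three saturated signs, with zeros elsewhere.

\begin{prop}[The sign matrix]\label{prop:sign}
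There are six active axes and ten pairs of opposite vertices, and each active axis is saturated in five of these pairs. There is a symmetric matrix $\Sigma$, with zero diagonal and all other entries $\pm1$, such that $\Sigma^2=5I$ and the vectors
\[
 \pm(\Sigma-I)a\qquad(a\in\mathcal A)
\]
are precisely the $32$ elements of $\{\pm1\}^6$ with a fixed product of coordinates.
\end{prop}
\begin{proof}
With $m\ge3$ active axes, the dual of $K$ has $2m$ walls and $6(m-1)$ edges. Lemma~\ref{lem:walls}(c) allows at most $5m$ edges, so $m\le6$. Lemma~\ref{lem:walls}(a) allows at most two edges on each pair of axes, so $6(m-1)\le m(m-1)$. Thus $m=6$ and both bounds are attained. Every wall has five neighbours, so the dual is the icosahedron. This gives the counts.

Each pair of axes $i,j$ carries two opposite edges. Let $\Sigma_{ij}$ be the product of the two signs on either edge. The two walls of such an edge have a common neighbour on a third axis $l$ exactly when $\Sigma_{il}\Sigma_{lj}=\Sigma_{ij}$. In the icosahedron this happens for two of the four values of $l$. Hence $\Sigma^2=5I$.

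Put $\xi_a=(\Sigma-I)a$. Its entries are odd, and
\[
 \ip{\xi_a}{\xi_b}=2a\T(3I-\Sigma)b .
\]
We have $a\T\Sigma a=0$ for a coordinate vector and $a\T\Sigma a=6$ for a vertex. In both cases $\norm{\xi_a}^2=6$, so $\xi_a$ is a sign vector. All entries of $3I-\Sigma$ are odd, so $\ip{\xi_a}{\xi_b}\equiv2\pmod4$. This means that $\xi_a$ and $\xi_b$ differ in an even number of places. Finally, the $32$ vectors $\pm\xi_a$ are distinct because $\Sigma-I$ is invertible.
\end{proof}

Let $\xi$ be uniform on these $32$ vectors. Any five of its coordinates are independent and uniform, so \eqref{eq:moment} applies to it. For a matrix $U$ with six columns, put $Y=U(I+\Sigma)$. Each column $y_j$ of $Y$ is a signed sum of the columns of $U$. From $(I+\Sigma)(\Sigma-I)=4I$ we get
\begin{equation}\label{eq:dual}
 Y\xi_a=4Ua,\qquad \sum_{j=1}^6\norm{y_j}^2=\E\norm{Y\xi}^2=\sum_{a\in\mathcal A}\norm{Ua}^2 .
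\end{equation}

\section{A moment bound for six vectors}\label{sec:six}
The first lemma finds a short signed sum in $\R^3$. The second allows us to project there from $\R^d$.

\begin{lemma}[Six vectors in $\R^3$]\label{lem:six}
Let $U$ be a $3\times6$ matrix with $\norm{Ua}\le1$ for all $a\in\mathcal A$. Then some column of $Y=U(I+\Sigma)$ has squared length at most $2$.
\end{lemma}
\begin{proof}
Suppose that $\norm{y_j}^2>2$ for all $j$. By \eqref{eq:dual}, the random variable $f=16-\norm{Y\xi}^2$ is nonnegative. Its mean is $\mu=16-\sum_j\norm{y_j}^2<4$. For a unit vector $\kappa\in\ker Y$, identity \eqref{eq:moment} gives
\[
 \E\big[f\ip\kappa\xi^2\big]=\mu+2\sum_j\kappa_j^2\norm{y_j}^2>\mu+4 .
\]
Sum this over three orthonormal vectors in $\ker Y$. As $\norm\xi^2=6$, the left sides add up to at most $6\mu$. Hence $6\mu>3\mu+12$, which contradicts $\mu<4$.
\end{proof}

\begin{lemma}[Projection]\label{lem:project}
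Let $W$ consist of $d-3$ unit vectors in $\R^d$. Suppose that $D([y,W])$ and $D([y',W])$ both exceed $d-1$, and that $\norm y^2+\norm{y'}^2\le8$. Then the component of $y$ orthogonal to the span of $W$ has squared length greater than $2$.
\end{lemma}
\begin{proof}
Let $p=W\omega$ be the orthogonal projection of $y$ onto that span. Apply \eqref{eq:test} to $[y,W]$ with coefficients $(2,-\omega)$, and to $[y',W]$ with coefficients $(0,\omega)$. Since $\norm{2y-p}^2=4\norm y^2-3\norm p^2$, the results are
\begin{align*}
 6\norm p^2&<4(\norm y^2-2)+(\norm y^2-4)\norm\omega^2,\\
 -2\norm p^2&\le(\norm{y'}^2-4)\norm\omega^2 .
\end{align*}
Adding them gives $\norm p^2<\norm y^2-2$.
\end{proof}

\begin{prop}[Sections of dimension three]\label{prop:three}
We cannot have $r=3$.
\end{prop}
\begin{proof}
Let $u_1,\ldots,u_6$ be the active columns of $A$, and let $W$ consist of the other $d-3$. These are free at every vertex, so they are independent. A bar will denote orthogonal projection onto the three-dimensional space orthogonal to $W$. Put $q=\norm t^2$.

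We first attach $t$ to one column. By Proposition~\ref{prop:section}(iii), $\bar t$ is a combination of three of the $\bar u_i$ with coefficients whose absolute values sum to less than $\sqrt3$. So $\norm{\bar t}^2\le2|\ip{\bar u_i}{\bar t}|$ for some $i$. For one choice of the sign of $t$, this gives $\norm{\bar u_i+\bar t}\le\norm{\bar u_i}\le1$. If $\ip{u_i}t>q/2$ for that choice, we take the other sign instead, for which $\norm{u_i+t}<1$. In either case
\[
 \norm{\bar u_i+\bar t}\le1,\qquad \norm{u_i+t}^2\le1+2q .
\]

Let $U$ be the matrix $[u_1,\ldots,u_6]$ with $u_i$ replaced by $u_i+t$. The sixteen vectors $Ua$ are $u_i+t$, five unit vectors, five vectors $z\pm t$ and five vectors $z$, where each $z$ is a vertex word. By Proposition~\ref{prop:section}(i), we have $\norm{z\pm t}<1$ and hence $\norm z^2<1-q$. Therefore $\norm{\bar Ua}\le1$ for all $a\in\mathcal A$. Moreover, by \eqref{eq:dual}, the columns of $U(I+\Sigma)$ satisfy
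\[
 \sum_j\norm{y_j}^2\le(1+2q)+5+5+5(1-q)\le16 .
\]

Every signed sum of $[y_j,W]$ is a signed sum of $V$, so $D([y_j,W])>d-1$. Averaging over signs shows that $\norm{y_j}^2>2$ for all $j$. It follows that any two of the six squared lengths add up to at most $8$. Lemma~\ref{lem:project} now gives $\norm{\bar y_j}^2>2$ for all $j$. This contradicts Lemma~\ref{lem:six} for $\bar U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A counterexample yields the section $K$ of Proposition~\ref{prop:section}, whose dimension $r$ is odd. Propositions~\ref{prop:high} and~\ref{prop:three} leave only $r=1$. A vertex word is then a single unit vector, although Proposition~\ref{prop:section}(i) makes it shorter than one. So no counterexample exists.
\end{proof}

\end{document}
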